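\documentclass{amsart}
\usepackage{amssymb}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Algebraic transformations of Fuchsian equations]
{The Algebraic Transformations of Fuchsian Equations with Free Accessory Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transformations of Fuchsian equations on the Riemann sphere are studied, in which the change of variable is any algebraic function and derivatives of the solution may appear. Suppose an equation of order~$m$ has $n$ singular points, arbitrary exponents, and at least two accessory parameters, which are in general position. Every such transformation to an equation with at most $n$ singular points is shown to consist of a M\"obius and an index transformation. With one accessory parameter, the same holds if the exponents are also in general position. So Maier's list of $2^{n-1}n!$ second-order transformations is complete when $n\ge4$, and in order~$m$ the full automorphism group is $S_m\wr S_n$. For the Heun equation, the further transformations at special exponents are classified when the change of variable is M\"obius, and when two exponent differences remain free. One of them is a quadratic transformation that appears to be new.
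\end{abstract}

\maketitle

\section{Introduction}

A Fuchsian differential equation on $\PP^1(\CC)\ni x$ can be turned into another in two elementary ways. One can apply a M\"obius transformation to~$x$, or an index transformation, which multiplies the unknown by a product of powers of linear functions. From the hypergeometric equation one gets Kummer's $24$ solutions in this way. From the Heun equation~\cite{Ronveaux}
\begin{equation}\label{eq:heun}
u''+\Bigl[\frac\gamma x+\frac\delta{x-1}+\frac\epsilon{x-a}\Bigr]u'
+\frac{\alpha\beta x-q}{x(x-1)(x-a)}\,u=0
\end{equation}
one gets $192$, which were tabulated by Maier~\cite{Maier07}. His main theorem states that the M\"obius--index transformations of normalized second-order equations with $n$ singular points form the Coxeter group~$\mathcal D_n$, of order $2^{n-1}n!$. For related treatments see \cite{CCT,Maier08,Oblezin}.

That theorem concerns two prescribed kinds of substitution, and leaves open whether there are others. The hypergeometric equation has others: the contiguity relations, which involve~$u'$, and at special exponents the transformations of Goursat. For an equation of order~$m$, the natural common form is
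\begin{equation}\label{eq:general}
\tilde u(\phi(x))=A(x)\bigl[r_0(x)u(x)+r_1(x)u'(x)+\dots+r_{m-1}(x)u^{(m-1)}(x)\bigr],
\end{equation}
where $\phi$ and the $r_j$ are algebraic functions.

Contiguity relations extend to equations without accessory parameters~\cite{Oshima}. When accessory parameters are present, the literature consists mainly of constructions. At special exponents, (\ref{eq:heun}) has a quadratic and a biquadratic transformation valid for all~$q$ \cite{Maier08,VF}. At other special exponents it has the generalized Darboux transformations of Takemura~\cite{Takemura}. For third-order equations with three singular points, Haraoka, Ochiai, Sasaki and Yoshida~\cite{HOSY} found contiguity relations in several subfamilies, and report finding none at generic exponents.

In this paper we prove completeness theorems. By Theorem~\ref{thm:main}, an equation of any order with at least two accessory parameters, in general position, has no transformations (\ref{eq:general}) other than the M\"obius--index ones, unless the number of singular points is allowed to grow. There is no condition on the exponents or on the locations of the singular points. Moreover $\phi$, the $r_j$, and the transformed equation may depend on the accessory parameters in any way. The theorem also covers equations with one accessory parameter and generic exponents. It thus extends Maier's theorem to all algebraic transformations and to all orders.

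The Heun equation at special exponents is treated in Theorem~\ref{thm:heun}. It contains a converse to Takemura's theorem, valid for all exponents and all~$a$. It also lists every transformation with two free exponent differences. The list has an unexpected entry, given in Proposition~\ref{prop:new}, which takes the exponent differences $(\mu,\nu,\frac32,\frac12)$ to $(1+\mu,1-\mu,1+\nu,1-\nu)$.

Two cases are not settled here. One is that of non-M\"obius changes of variable in Heun equations with at most one free exponent difference, for which only a necessary condition is obtained. The other is that of third-order equations with three singular points and special exponents. Integral transformations are not considered.

\section{Basic Facts}\label{sec:basic}

Let $m\ge2$ and $\partial=d/dx$. An index transformation brings any Fuchsian equation of order~$m$ to the \emph{reduced form}
\[
Lu=(\partial^m+w_2\partial^{m-2}+\dots+w_m)u=0.
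\]
For nonconstant~$\phi$, let $\phi^*L$ be the reduced operator with solutions $(\phi')^{(1-m)/2}u(\phi)$. The point $\infty$ is treated by examining $0$ after pulling back by~$1/x$. With this convention the exponents at each point sum to $m(m-1)/2$. The singular points will lie in a set $D=\{d_1,\dots,d_n\}$ containing $0,1,\infty$.

Let $B_k(D)$ be the space of $b\in\CC(x)$ for which $b\,dx^k$ is regular off~$D$, and has poles of order at most $k-1$ on~$D$. If $\Delta$ is the monic polynomial whose roots are the finite points of~$D$, then
\[
B_k(D)=\{\Pi/\Delta^{k-1}\mid \deg\Pi\le(k-1)n-2k\}.
\]
Each $w_k\,dx^k$ has poles of order at most~$k$, and giving the exponents is the same as giving each $w_k$ modulo $B_k(D)$. Let $\Bbbk\subset\CC$ be the algebraic closure of the field generated by the exponents and the finite points of~$D$. One can write
\[
w_k=w_k^0+b_k,\qquad w_k^0\in\Bbbk(x),\qquad b_k=\Pi_k/\Delta^{k-1}\in B_k(D).
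\]
The coefficients of $\Pi_2,\dots,\Pi_m$ form the vector $Q$ of accessory parameters. Their number is
\[
N=\tfrac12(m-1)(mn-2m-2).
\]
So $N=0$ only if $(m,n)=(2,3)$, and $N=1$ only if $(m,n)=(2,4)$ or $(3,3)$. If $N\ge2$ then $\dim B_m(D)\ge2$.

\begin{definition}
The accessory parameters are \emph{free} if they are algebraically independent over~$\Bbbk$. The exponents are \emph{independent} if, after one is omitted at each point of~$D$, the remaining $n(m-1)$ and the number~$1$ are linearly independent over~$\QQ$.
\end{definition}

Given $D$ and the exponents, $Q$ is free outside a countable union of hypersurfaces. Results on free~$Q$ therefore apply to every identity that holds on an open set of accessory parameters.

\begin{definition}
An \emph{algebraic transformation} between two equations of order~$m$ is a bijection $u\mapsto\tilde u$ of their local solution spaces of the form~(\ref{eq:general}). Here $\phi$ is a nonconstant algebraic function, the $r_j$ are algebraic, and $A$ is any analytic function.
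\end{definition}

The transformed equation $\tilde L\tilde u=0$ will always be Fuchsian with at most $n$ singular points. After adjoining ordinary points and applying a M\"obius transformation, we take them to form a set $\tilde D\ni0,1,\infty$ of exactly $n$ points. Let $\Omega$ be the algebraic closure of $\CC(x)$, and $\Omega_0\subset\Omega$ that of~$\Bbbk(x)$.

\begin{lemma}\label{lem:basic}
An algebraic transformation of reduced equations is a pair $(\phi,G)$, where $G\in\Omega[\partial]$ has order less than~$m$ and maps $\ker L$ bijectively to $\ker\phi^*\tilde L$. Inverses and compositions of algebraic transformations are algebraic. The exponents of~$\tilde L$ lie in~$\Bbbk$.
\end{lemma}

\begin{proof}
Both $L$ and $\phi^*\tilde L$ have constant Wronskians. Comparing them shows that $A^m$ is algebraic, which gives~$G$. Differentiating (\ref{eq:general}) yields an invertible matrix over~$\Omega$ that relates the two companion systems. This proves the second statement.

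Let $C$ be a compact Riemann surface on which $x$, $\phi$ and this matrix are meromorphic. The two systems become isomorphic on~$C$. Suppose $x,\phi$ have ramification indices $e,\tilde e$ at $\mathfrak p\in C$. By comparing local monodromies, the exponents $\rho_j$ of~$L$ at $x(\mathfrak p)$ and $\tilde\rho_j$ of~$\tilde L$ at $\phi(\mathfrak p)$ can be ordered so that
\begin{equation}\label{eq:exponents}
e\rho_j-\tilde e\tilde\rho_j\in\QQ.
\end{equation}
This proves the third.
\end{proof}

A differential $\eta\,dx$, $\eta\in\Omega$, is \emph{of the first kind} if it is holomorphic on a compact Riemann surface on which $x$ and~$\eta$ are meromorphic. Two elementary facts will be used repeatedly. First, a nonzero differential $df$ or $df/f$, with $f\in\Omega$, is never of the first kind. Second, if $f\in\Omega$ and $f'$ lies in a field $F\supset\CC(x)$, then $f\in F$, since $f$ differs by a constant from the mean of its conjugates over~$F$.

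Free parameters can be sent formally to infinity. Write $F\{\hbar\}$ for the field of formal Puiseux series in~$\hbar$ over~$F$, with $\partial$ acting on coefficients.

\begin{lemma}\label{lem:iota}
Let $Q_1,\dots,Q_N\in\CC$ be algebraically independent over~$\Bbbk$, and let $k_1,\dots,k_N\in\ZZ$. There is an embedding $\iota\colon\Omega\to\Omega\{\hbar\}$ that commutes with~$\partial$, is the identity on~$\Omega_0$, and takes $Q_j$ to $\hbar^{-k_j}Q_j$. It maps $\CC$ into $\CC\{\hbar\}$. If $F/\CC(x)$ is finite and branched only over $\PP^1(\Bbbk)$, then $\iota F\subset F\{\hbar\}$, and $\iota$ commutes with the automorphisms of $F/\CC(x)$.
\end{lemma}

\begin{proof}
Complete the $Q_j$ to a transcendence basis $T$ of $\CC/\Bbbk$, which is also one of $\Omega/\Omega_0$. Define $\iota$ on $\Omega_0(T)$ by fixing the other members of~$T$. It extends to~$\Omega$ because $\Omega\{\hbar\}$ is algebraically closed. It commutes with~$\partial$ because derivations extend uniquely to algebraic extensions, and so it takes constants to constants. A covering branched only over $\PP^1(\Bbbk)$ is defined over~$\Bbbk$ \cite[\S4.6]{Szamuely}. Hence $F$ is generated by $\CC$ and $F\cap\Omega_0$, and the last two assertions hold on these generators.
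\end{proof}

\section{Changes of Variable}\label{sec:variable}

We first determine~$\phi$. The usual count of singular points under pull-back is not available, since $G$ can remove the apparent singularities that $\phi$ creates. The $p$-curvature, which $G$ does not change, will take its place.

\begin{proposition}\label{prop:differential}
Suppose $N\ge1$ and $Q$ is free, and let $(\phi,G)$ transform $L$ to~$\tilde L$. There are $b\in B_m(D)$ and $\tilde b\in B_m(\tilde D)$ such that
\begin{equation}\label{eq:pullback}
b(x)\,dx^m=\tilde b(\phi)\,d\phi^m,
\end{equation}
and such that the $\dim B_m(D)$ coefficients of $\Delta^{m-1}b$ are algebraically independent over~$\Bbbk$.
\end{proposition}

\begin{remark}
The last step of the proof is an elementary instance of the known finiteness of the Hitchin--Mochizuki map on opers \cite{BT,JP}.
\end{remark}

\begin{proof}
The $b$ that satisfy (\ref{eq:pullback}) for some~$\tilde b$ form a complex vector space~$U$. Since $\Bbbk$ is countable, it suffices to show that no nonzero polynomial $\Theta$ over~$\Bbbk$, in the coefficients of $\Delta^{m-1}b$, vanishes on~$U$. Suppose one does.

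Choose a finitely generated ring $R_0\subset\Bbbk$ containing $\frac12$, the exponents of $L$ and~$\tilde L$, the coefficients of~$\Theta$ and of the~$w_k^0$, and the finite points of~$D$ with the inverses of their differences. Choose a finitely generated ring $R$, with $R_0[Q]\subset R\subset\CC$, over which $\tilde L$, $C$, $x$, $\phi$ and the isomorphism of systems on~$C$ are defined. After inverting an element of~$R$, the following hold under every specialization of~$R$ to a field. The curve stays smooth and geometrically connected; $x$ and $\phi$ stay nonconstant and separable; the points of~$\tilde D$ stay distinct; and the isomorphism stays invertible. Also, the solution space of the linear system (\ref{eq:pullback}) is the specialization of~$U$, so that $\Theta$ vanishes on it.

By \cite[Prop.~5.23]{AM} there is a nonzero $\Theta_1\in R_0[Q]$ such that any homomorphism from $R_0[Q]$ to an algebraically closed field extends to~$R$, provided it does not kill~$\Theta_1$. As $Q$ is free, $R_0[Q]$ is a polynomial ring. Fix a homomorphism $R_0\to\FF_p$ under which $\Theta$ and $\Theta_1$ stay nonzero. (Specialize to a number field, and reduce at a suitable prime of degree one.) Now let $Q$ range over $\overline\FF_p^{\,N}$.

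For a connection in characteristic~$p$ and a vector field~$v$, the $p$-curvature $\psi(v)=\nabla_v^p-\nabla_{v^p}$ is a linear map. It commutes with~$\nabla$ and satisfies $\psi(fv)=f^p\psi(v)$ \cite[\S5]{Katz}. Apply this to the module defined by~$L$. The determinant of $\psi(\partial)$ has zero derivative, so it equals $h_Q^p$ for a unique $h_Q\in\overline\FF_p(x)$. The differential $h_Q\,dx^m$ is invariant under isomorphism, and compatible with separable pull-back.

It is regular off~$D$. At a point of~$D$, with local coordinate~$s$, take $v=s\,d/ds$, so that $v^p=v$. The lattice spanned by $1,v,\dots,v^{m-1}$ is $\nabla_v$-stable. Its residue matrix $\mathsf R$ has eigenvalues in~$\FF_p$, since the exponents lie there. So $\psi(v)$ is regular, and its value $\mathsf R^p-\mathsf R$ at $s=0$ is nilpotent. Thus $\det\psi(v)$ vanishes at $s=0$, and $h_Q\in B_m(D)$. The same reasoning applies to~$\tilde L$. Hence if $\Theta_1(Q)\ne0$, then $h_Q$ satisfies (\ref{eq:pullback}) and $\Theta(h_Q)=0$.

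Fix $b_2,\dots,b_{m-1}$ so that $\Theta_1$ is a nonzero polynomial in the coefficients $q_j$ of~$\Pi_m$. Give $\partial$ weight~$1$ and each $q_j$ weight~$m$. In the basis $1,\partial,\dots,\partial^{m-1}$, the operator $\nabla_\partial$ acts on terms of top weight as multiplication by~$\lambda$ modulo $\lambda^m+b_m$. Since $\psi(\partial)=\nabla_\partial^p$,
\[
\det\psi(\partial)=\pm b_m^p+(\text{terms of degree less than $p$ in the $q_j$}).
\]
So the $p$-th powers of the coefficients of $\Delta^{m-1}h_Q$ are polynomials in the~$q_j$ with leading forms $\pm q_j^p$. They are algebraically independent. But $\Theta$ has coefficients in~$\FF_p$, so it vanishes on them wherever $\Theta_1\neq0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:mobius}
Suppose $Q$ is free, and that either $N\ge2$, or $N=1$ and the exponents are independent. Then in any algebraic transformation, $\phi$ is a M\"obius transformation taking $D$ onto~$\tilde D$.
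\end{proposition}

\begin{proof}
Take $b=\Pi/\Delta^{m-1}$ as in Proposition~\ref{prop:differential}. The polynomial $\Pi$ has the largest allowed degree, and its roots are simple and lie off~$D$. Each point of~$D$ is a pole of $b\,dx^m$, so it suffices to prove that $\phi$ is M\"obius.

Let $N\ge2$, so that $\deg\Pi\ge1$. Put $\lambda=b^{1/m}$ and $\tilde\lambda=\lambda/\phi'$, so that $\tilde\lambda^m\in\CC(\phi)$. Fix $j\in\{0,1\}$ and put $h=x^j/(m\Pi)$. The differential $h\lambda\,dx$ is of the first kind, since it is locally a unit times $s^\kappa ds$ with $\kappa>-1$.

There is a derivation $\delta$ of~$\CC$ over~$\Bbbk$ with $\delta\Pi=x^j$. Extend it to~$\Omega$ by $\delta x=0$. It commutes with~$\partial$, and $\delta\lambda=h\lambda$. The derivation $\tilde\delta=\delta-(\delta\phi/\phi')\partial$ kills~$\phi$, so $\tilde\delta\tilde\lambda=\tilde h\tilde\lambda$ with $\tilde h\in\CC(\phi)$. Applying $\delta$ to $\lambda=\tilde\lambda\phi'$ gives
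\[
(h-\tilde h)\lambda\,dx=d(\tilde\lambda\,\delta\phi).
\]
Any automorphism $\sigma$ of $\Omega/\CC(\phi)$ multiplies $\lambda\,dx=\tilde\lambda\,d\phi$ by a root of unity. So $(\sigma h-h)\lambda\,dx$ is exact and of the first kind, and therefore zero. Thus $h\in\CC(\phi)$ for both values of~$j$, and $x=f(\phi)$ with $f$ rational.

If $\beta\in B_m(D)$, the pull-back of $\beta\,dx^m$ by~$f$ is regular off $f^{-1}(D)$. On $f^{-1}(D)$ its order is at least that of $\tilde b\,d\phi^m$. So $f^*$ embeds $B_m(D)$ in $B_m(\tilde D)$, which has the same dimension. As $\phi$ is a ratio of two elements of the latter space, $\phi\in\CC(x)$. Hence $f$ has degree one.

Let $N=1$. The exponents at $d_1,\dots,d_n$ span distinct nonzero $\QQ$-subspaces of $\CC/\QQ$. By~(\ref{eq:exponents}), $\tilde D$ can be numbered so that $x^{-1}(d_i)=\phi^{-1}(\tilde d_i)$ on~$C$. At a point of this set the two sides of (\ref{eq:pullback}) have orders $e-m$ and $\tilde e-m$, so $e=\tilde e$. After a M\"obius transformation, $\phi$ therefore has the same divisor as~$x$, and $\phi/x$ is constant.
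\end{proof}

\section{Key Results}\label{sec:key}

\begin{theorem}\label{thm:main}
Consider a Fuchsian equation of order $m\ge2$ with $n\ge3$ singular points and $N$ free accessory parameters. Suppose that $N\ge2$, or that $N=1$ and the exponents are independent. Then every algebraic transformation of it to a Fuchsian equation with at most $n$ singular points is, up to a constant factor, a M\"obius transformation followed by an index transformation.
\end{theorem}

\begin{remark}
The conclusion fails for $N=0$, by contiguity. It fails for the Heun equation at special exponents, by~\S\,\ref{sec:heun}, and at special~$q$, by the known reductions to the hypergeometric equation~\cite{VF}. Some bound on the number of singular points is needed, since an equation can be pulled back by any rational map.
\end{remark}

\begin{proof}
By Proposition~\ref{prop:mobius} we may take $\phi=x$ and $\tilde D=D$. We must show that $\tilde L=L$ and $G\in\CC$. This will be done by comparing formal WKB solutions.

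\emph{Step 1: formal solutions.} Let $\mathcal S$ be $\{2,\dots,m\}$ or $\{m\}$. Choose $\iota$ as in Lemma~\ref{lem:iota}, taking $b_k$ to $\hbar^{-k}b_k$ for $k\in\mathcal S$ and fixing the other~$b_k$. Write $T^\iota$ for the image of an operator~$T$, and put
\[
P(x,\lambda)=\lambda^m+\sum_{k\in\mathcal S}b_k\lambda^{m-k}.
\]
At $d_i$, use the coordinate $s=x-d_i$ or $1/x$. Write $\lambda\,dx=\xi\,ds/s$ and $b_k\,dx^k=(c_{ik}s+O(s^2))(ds/s)^k$. The equation $P=0$ becomes
\begin{equation}\label{eq:local}
\Psi(s,\xi)=\xi^m+s\,c_i(\xi)+O(s^2)=0,\qquad c_i(\xi)=\sum_{k\in\mathcal S}c_{ik}\xi^{m-k}.
\end{equation}
Here $c_{im}\ne0$, so $P$ is irreducible over $\CC(x)$ by Eisenstein's criterion. Fix a root $\lambda\in\Omega$.

For $T=\sum t_j\partial^j$ and $y\in\Omega\{\hbar\}$, put $T[y]=\sum t_j(\partial+y)^j1$. Formally, this is $e^{-\int y}\,Te^{\int y}$. If $y=\lambda/\hbar+O(1)$ and $t\ge0$, then
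\begin{equation}\label{eq:linear}
L^\iota[y+\hbar^t\eta+\cdots]-L^\iota[y]=\hbar^{t+1-m}P_\lambda\,\eta+\cdots,
\end{equation}
where dots denote higher powers of~$\hbar$. Since $L^\iota[\lambda/\hbar]=O(\hbar^{1-m})$, successive corrections give a series $y=\lambda/\hbar+O(1)$ with $L^\iota[y]=0$. It is unique, by~(\ref{eq:linear}). Linear independence of the powers of~$\lambda$ gives the following.
\begin{itemize}
\item[$(*)$] Suppose $P$ is irreducible over~$F$, and $T=\sum_{j<m}t_j\partial^j\ne0$ has coefficients in $F\{\hbar\}$. Then $T[y]$ has order $\min_j(\operatorname{ord}t_j-j)$, and has the same leading term as $\sum t_j(\lambda/\hbar)^j$.
\end{itemize}

Put $g=G^\iota[y]$. Modulo left multiples of~$L$, the operator $G$ has a left inverse and $\tilde LG$ vanishes. So $g\neq0$, and $\tilde y=y+g'/g$ satisfies $\tilde L^\iota[\tilde y]=0$. Write $g$ as a power of~$\hbar$ times $g_0\exp\sum_{t>0}f_t\hbar^t$, with $g_0,f_t\in\Omega$. Then
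\begin{equation}\label{eq:exact}
\tilde y-y=g_0'/g_0+\sum_{t>0}f_t'\hbar^t.
\end{equation}

\emph{Step 2: the curve $P=0$.} Take $\mathcal S=\{2,\dots,m\}$, and let $\Sigma$ be the compact Riemann surface of~$\lambda$. The plane curve $P=0$ is smooth over the complement of~$D$. If $N=1$ this holds because $P=\lambda^m+b_m$ and $b_m$ has no zeros there. If $N\ge2$, the equation $P_\lambda=0$ leaves finitely many~$\lambda$ for each $x,b_2,\dots,b_{m-1}$, and $P=P_x=0$ imposes two independent conditions on~$b_m$. So the singular curves correspond to a set of~$Q$ defined over~$\Bbbk$, of dimension at most $N-1$. This set contains no free~$Q$.

Suppose $\gamma\,dx^k$ is regular off~$D$, and equals $\gamma^{(i)}(s)(ds/s)^k$ near~$d_i$ with $\gamma^{(i)}$ holomorphic. By smoothness,
\[
\omega_k(\gamma)=\gamma\lambda^{m-k}\,dx/P_\lambda
\]
is holomorphic on~$\Sigma$ away from~$D$. By~(\ref{eq:local}) there is one point $p_i$ over~$d_i$, with local parameter~$\xi$. At that point
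\[
s=-\xi^mc_i(\xi)^{-1}(1+O(\xi^m)),\qquad s\Psi_s=-\xi^m(1+O(\xi^m)).
\]
Since $ds/\Psi_\xi=-d\xi/\Psi_s$,
\begin{equation}\label{eq:omega}
\omega_k(\gamma)=\gamma^{(i)}(s)\,\xi^{m-k}\frac{ds}{s\Psi_\xi}
=\gamma^{(i)}(s)\,\xi^{-k}(1+O(\xi^m))\,d\xi.
\end{equation}
Its principal part is $\gamma^{(i)}(0)\xi^{-k}d\xi$. In particular $\omega_k(\gamma)$ is of the first kind if $\gamma\in B_k(D)$.

\emph{Step 3: $\tilde L=L$.} Suppose not, and write $\tilde L^\iota-L^\iota=\sum_{k=2}^mv_k\partial^{m-k}$. As the exponents of~$\tilde L$ lie in~$\Bbbk$, each $v_k$ is the sum of $\tilde w_k^0-w_k^0\in\Bbbk(x)$ and a series with coefficients in $B_k(D)$. By~$(*)$, $\tilde y\ne y$. Write $\tilde y-y=\hbar^t\eta+\cdots$ with $\eta\neq0$ and $t\ge0$.

Compare leading terms in $L^\iota[\tilde y]=-(\tilde L^\iota-L^\iota)[\tilde y]$, using (\ref{eq:linear}) and~$(*)$, which holds for~$\tilde y$ as well. One finds that $\operatorname{ord}v_k\ge t+1-k$, and that
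\[
\eta\,dx=-\sum_{k=2}^m\omega_k(\gamma_k),
\]
where $\gamma_k$ is the coefficient of $\hbar^{t+1-k}$ in~$v_k$. Now $\gamma_k\in B_k(D)$ unless $k=t+1$, whereas by~(\ref{eq:exact}), $\eta\,dx$ is not of the first kind. So $\ell=t+1$ is one of $2,\dots,m$, and the numbers $\epsilon_i=\gamma_\ell^{(i)}(0)\in\Bbbk$ are not all zero.

Since $t>0$, $\eta\,dx=df$ with $f$ meromorphic on~$\Sigma$. Its poles lie among the~$p_i$, with principal parts $\epsilon_i\xi^{1-\ell}/(\ell-1)$. Choose $\beta\in B_m(D)\cap\Bbbk(x)$ with $\beta^{(i)}(s)=\beta_is+O(s^2)$ and every $\beta_i\ne0$. The residue theorem for $f\omega_m(\beta)$, with~(\ref{eq:omega}), gives
\begin{equation}\label{eq:residue}
\sum_{i=1}^n\epsilon_i\beta_i\,[\xi^{\ell-2}]\,\frac1{c_i(\xi)}=0,
\end{equation}
where the bracket extracts a coefficient. As $Q$ is free, this is an identity of rational functions of~$Q$.

Let $N\ge2$. Up to nonzero factors, the $c_{im}$ are the values of~$\Pi_m$ at the finite~$d_i$ and its leading coefficient. So they are pairwise non-proportional linear forms in~$Q$. The $i$-th extracted coefficient is a polynomial in $1/c_{im}$ and the other~$c_{ik}$, whose most singular term is $(-c_{i,m-1})^{\ell-2}/c_{im}^{\ell-1}$. For $\ell=2$ this means $1/c_{im}$. For $\ell\ge3$ it is nonzero, since then $m\ge3$ and $B_{m-1}(D)\neq0$. So the $i$-th extracted coefficient has a pole along $c_{im}=0$, and no other one does. Hence every $\epsilon_i$ vanishes, a contradiction.

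Let $N=1$, and let $\rho_{ij},\tilde\rho_{ij}$ be the exponents at~$d_i$. By the indicial equation, the coefficient of $(ds/s)^2$ in $(\tilde w_2-w_2)\,dx^2$ at~$d_i$ is
\[
\tau_i=\tfrac12\sum_j(\rho_{ij}^2-\tilde\rho_{ij}^2).
\]
If $\ell=2$ then $\tau_i=\epsilon_i$, and $\beta_i/c_{im}$ does not depend on~$i$, so (\ref{eq:residue}) says $\sum\tau_i=0$. If $\ell=3$ then $\operatorname{ord}v_2\ge1$, so every $\tau_i$ is zero. By~(\ref{eq:exponents}), $\tilde\rho_{ij}=\rho_{ij}+n_{ij}$ with $n_{ij}\in\QQ$ and $\sum_jn_{ij}=0$. In both cases $\sum_{i,j}(2n_{ij}\rho_{ij}+n_{ij}^2)=0$. By independence of the exponents, $n_{ij}$ does not depend on~$j$, and so is zero. The exponents therefore agree, and again every $\epsilon_i$ vanishes.

\emph{Step 4: $G$ is constant.} Let $F$ be generated over $\CC(x)$ by the coefficients of~$G$. These can be found by Cramer's rule from a basis of $\ker L$ and its image, so $F$ is branched only over~$D$. Repeat Step~1 with $\mathcal S=\{m\}$.

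The polynomial $\lambda^m+b_m$ is irreducible over~$F$. If $N\ge2$, this follows from Eisenstein's criterion at a root of~$\Pi_m$. If $N=1$, note that $G$ acts on $\ker L$ and commutes with a power of each local monodromy matrix. No ratio of two eigenvalues of such a matrix is a root of unity, so $G$ commutes with the matrix itself. Hence $G$ is single-valued, and $F=\CC(x)$.

Since $\tilde L=L$, uniqueness gives $\tilde y=y$, so $g\in\CC\{\hbar\}$. By Lemma~\ref{lem:iota}, $G^\iota-g$ has coefficients in $F\{\hbar\}$. As $(G^\iota-g)[y]=0$, it is zero by~$(*)$. So $G\in\CC$.
\end{proof}

To state the result in terms of a group, call a Fuchsian equation \emph{marked} if its singular points are listed in an order beginning $0,1,\infty$, its exponents at each are listed in some order, and the first exponent at each finite singular point is zero. An element of the wreath product $S_m\wr S_n$ rearranges the lists. Exactly one M\"obius--index transformation then restores the normalization. This defines an action on marked equations, which is faithful, as one sees from generic exponents.

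\begin{corollary}\label{cor:group}
Under the hypotheses of Theorem~\ref{thm:main}, the algebraic transformations of a marked equation to marked equations with $n$ singular points are, up to constant factors, those given by $S_m\wr S_n$. In this sense $S_m\wr S_n$ is the full algebraic automorphism group of the family, whenever $(m,n)\ne(2,3)$.
\end{corollary}

\begin{proof}
By the theorem the transformation is M\"obius--index. It therefore carries the lists of the transformed equation back to a rearrangement of the original lists, and that rearrangement determines it.
\end{proof}

If reorderings of exponents that leave the equation unchanged are ignored, $m^{n-1}n!$ transformations remain. When $m=2$ they are the $2^{n-1}n!$ that Maier indexes by~$\mathcal D_n$.

\section{The Heun Case}\label{sec:heun}

Let $(m,n)=(2,4)$, with arbitrary exponent differences $\theta=(\theta_0,\theta_1,\theta_2,\theta_3)$, each defined up to sign. Put $x=\wp(z)+(1+a)/3$, where $\wp'^2=4x(x-1)(x-a)$. Let $\Lambda$ be the period lattice, $g_2,g_3$ its invariants, and $\omega_0=0,\omega_1,\omega_2,\omega_3$ its half-periods. Put $e_j=\wp(\omega_j)$ and $\wp_i=\wp(z+\omega_i)$. \emph{From now on a prime denotes $d/dz$.} The Heun equation takes its elliptic form
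\begin{equation}\label{eq:elliptic}
u''=(V_\theta+E)u,\qquad V_\theta=\sum_{i=0}^3t_i\wp_i,\qquad t_i=\theta_i^2-\tfrac14.
\end{equation}
Here $E$ is an affine function of~$q$, and the accessory parameter is free if and only if $E\notin\Bbbk$.

In that case the monodromy group $\Gamma$ of~(\ref{eq:elliptic}), viewed as an equation in~$x$, is irreducible. Indeed, an invariant line is spanned by a product of powers of the $\wp-e_j$ and a polynomial in~$\wp$. There are finitely many choices for the powers and the degree. So only finitely many~$E$ admit such a solution, and they lie in~$\Bbbk$.

Two kinds of transformation beyond the $192$ are well known. The \emph{classical quadratic transformation} \cite{Maier08} applies when $\theta=(\mu,\nu,\frac12,\frac12)$. It views $V_\theta$ as a potential for a sublattice of index~$2$, with exponent differences $(\mu,\mu,\nu,\nu)$.

The \emph{Darboux transformations} are given by \cite[Thm.~3.3]{Takemura}, which in our notation is as follows. Let $\alpha\in\{\pm1\}^4$, and suppose $k=\frac12\alpha\cdot\theta$ is a positive integer. Then there is a monic operator $T$ of order~$k$, with elliptic coefficients, such that
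\begin{equation}\label{eq:darboux}
(d^2/dz^2-V_{\theta-k\alpha})\,T=T\,(d^2/dz^2-V_\theta).
\end{equation}
Its kernel consists of functions of the type just described, so $T$ is bijective on solutions when $E\notin\Bbbk$.

There is a third kind.

\begin{proposition}\label{prop:new}
Let $c=\mu\nu(\nu^2-\mu^2)\neq0$ and $E\ne0$. Put $x=t^2$ and $R=(x-\mu^2)(x-\nu^2)$. Then $\tilde v=Rv_t-cv$ is an algebraic transformation from
\begin{equation}\label{eq:new1}
v_{xx}+\Bigl[\frac1{2x}+\frac1{x-\mu^2}+\frac1{x-\nu^2}\Bigr]v_x-\frac{c^2+ER}{4xR^2}\,v=0
\end{equation}
to
\begin{equation}\label{eq:new2}
\tilde v_{tt}=\Bigl[\frac{c(c+R_t)}{R^2}+\frac ER\Bigr]\tilde v.
\end{equation}
Each equation has four singular points and accessory parameter~$E$. The exponent differences of the first are $\mu,\nu,\frac32,\frac12$, at $x=\nu^2,\mu^2,\infty,0$. Those of the second are $1\pm\mu$ at $t=\pm\nu$, and $1\mp\nu$ at $t=\pm\mu$.
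\end{proposition}

\begin{proof}
Equation (\ref{eq:new1}) is $(R\partial_t+c)(R\partial_t-c)v=ERv$. So $Ev=(\partial_t+c/R)\tilde v$, which gives the inverse map. Applying $R\partial_t-c$ to this gives~(\ref{eq:new2}). At $t=\pm\nu$ and $t=\pm\mu$, the quantity $\kappa=c/R_t$ equals $\pm\mu/2$ and $\mp\nu/2$. The exponents there are $\pm\kappa$ in~(\ref{eq:new1}), and $-\kappa,1+\kappa$ in~(\ref{eq:new2}). The exponents of (\ref{eq:new1}) are $0,\frac12$ at $x=0$ and $0,\frac32$ at $x=\infty$. The bracket in (\ref{eq:new2}) is $O(t^{-4})$, so $t=\infty$ is ordinary.
\end{proof}

\begin{theorem}\label{thm:heun}
Consider an algebraic transformation from a Heun equation with free accessory parameter to a Fuchsian equation with at most four singular points.
\begin{enumerate}
\item If $\phi$ is M\"obius, the transformation is a composition of Darboux and M\"obius--index transformations. When $\theta\in(\frac12+\ZZ)^4$, a transformation of the equation to itself, with $\phi=x$, must also be allowed as a factor.
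\item If $\phi$ is not M\"obius, then either two of the $\theta_i$ lie in $\frac12+\ZZ$, or the $\theta_i$ split into two pairs, in each of which $\theta_i\equiv\pm\theta_j\pmod\ZZ$.
\item If $\phi$ is not M\"obius and two of the $\theta_i$ are algebraically independent over~$\QQ$, then up to M\"obius--index transformations, the transformation is the classical quadratic one, that of Proposition~\ref{prop:new}, or the inverse of one of these.
\end{enumerate}
\end{theorem}

\begin{remark}
So the $192$ are the only transformations if neither condition in~(2) holds and no sum $\pm\theta_0\pm\theta_1\pm\theta_2\pm\theta_3$ is a nonzero even integer. Constant factors are ignored throughout.
\end{remark}

Some preparation is needed. By Proposition~\ref{prop:differential}, the elliptic variables of the two equations are affinely related. After a rescaling, the transformed equation is therefore
\[
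\tilde u''=(\tilde V+\tilde E)\tilde u,\qquad \tilde V(z)=V_{\tilde\theta}(z+z_0;\tilde\Lambda),
\]
and $\tilde u=Gu=r_0u+r_1u'$ with $r_0,r_1\in\Omega$. Since $\phi$ and its inverse have finitely many branches, $\Lambda_0=\Lambda\cap\tilde\Lambda$ has finite index in both lattices. Let $F$ be the field of $\Lambda_0$-elliptic functions. For $f_1,f_2\in F$, write $f_1\sim f_2$ if $f_1-f_2$ is the derivative of an element of~$F$. The classes of $1$ and~$\wp$ are linearly independent.

\begin{lemma}\label{lem:kdv}
Suppose $E\notin\Bbbk$ and $z_0=0$. Then $r_0,r_1\in F$ and $\tilde E-E\in\Bbbk$. If this constant is absorbed in~$\tilde V$, and $V=V_\theta$, then
\begin{equation}\label{eq:kdv}
V\sim\tilde V,\qquad V^2\sim\tilde V^2,\qquad 2V^3+V'^2\sim2\tilde V^3+\tilde V'^2.
\end{equation}
\end{lemma}

\begin{proof}
Torsion points and isogenies of an elliptic curve over~$\Bbbk$ are defined over~$\Bbbk$. So $V,\tilde V\in\Omega_0$, and their poles lie over $\PP^1(\Bbbk)$. Choose $\iota$ with $\iota E=\kappa^2$, where $\kappa=\sqrt E/\hbar$. The equation $y'+y^2=V+\kappa^2$ has the unique solution of the form $\kappa+O(1)$ given by
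\[
y=\kappa+\sum_{j\ge1}\frac{Y_j(V)}{(2\kappa)^j},\qquad Y_1=V,\quad Y_{j+1}=-Y_j'-\sum_{i=1}^{j-1}Y_iY_{j-i}.
\]
Here $Y_3\sim-V^2$ and $Y_5\sim2V^3+V'^2$.

As in Step~1 above, $g=\iota r_0+(\iota r_1)y$ is nonzero, and $\tilde y=y+g'/g$ satisfies $\tilde y'+\tilde y^2=\tilde V+\iota\tilde E$. So $\iota\tilde E=\tilde\kappa^2$, where $\tilde\kappa=\kappa+O(1)$ lies in $\CC\{\hbar\}$. By uniqueness,
\[
\tilde y=\tilde\kappa+\sum_{j\ge1}\frac{Y_j(\tilde V)}{(2\tilde\kappa)^j}.
\]
In~(\ref{eq:exact}), $dg_0/g_0$ is now a constant multiple of~$dz$, so it vanishes. Each $f_t'$ lies in~$F$, so each $f_t$ does. Thus $g\in F\{\hbar\}$, and $\tilde y\sim y$ coefficient by coefficient.

The same holds with $-\kappa$ in place of~$\kappa$. Solving the two linear equations gives $\iota r_0,\iota r_1\in F\{\hbar\}$. By Cramer's rule the $r_j$ are branched only over $\PP^1(\Bbbk)$. By Lemma~\ref{lem:iota} they therefore equal their conjugates over~$F$, and lie in~$F$.

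Apply to $\tilde y\sim y$ a linear form on~$F$ that kills derivatives and takes $1$ to~$1$. The resulting equation determines $\tilde\kappa$ uniquely from~$\kappa$, and shows that $\tilde\kappa=\kappa+O(\hbar)$. Any automorphism $\sigma$ of $\CC/\Bbbk(E)$ extends to $\Omega/\Omega_0$, and $\iota\sigma$ may be used in place of~$\iota$. So $\sigma\tilde E=\tilde E$. Hence $\tilde E$ is a rational function of~$E$ over~$\Bbbk$, equal to $E+O(1)$ at infinity. In particular $\tilde E\notin\Bbbk$, and by symmetry $E\in\Bbbk(\tilde E)$. The rational function thus has degree one, and $\tilde E-E\in\Bbbk$. Once this constant is absorbed, $\tilde\kappa=\kappa$, and $Y_j(V)\sim Y_j(\tilde V)$ for all~$j$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $E\notin\Bbbk$ and $\theta\notin(\frac12+\ZZ)^4$, any transformation of~\eqref{eq:elliptic} to itself with $\phi=x$ is a constant.
\end{lemma}

\begin{proof}
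By Lemma~\ref{lem:kdv}, $G$ has $\Lambda$-elliptic coefficients. So it commutes with the monodromy along every loop that lifts to a loop on $\CC/\Lambda$. These loops form a subgroup of index~$2$. If $G$ is not constant it has a one-dimensional eigenspace, which this subgroup preserves. As $\Gamma$ is irreducible, all other loops interchange this line with a second one. So the four local monodromy matrices have trace zero. Their eigenvalues are $ie^{\pm\pi i\theta_j}$, whence $\theta\in(\frac12+\ZZ)^4$.
\end{proof}

We shall need the class of~$V_\theta^2$. For $\{j,k,l\}=\{1,2,3\}$ put
\[
v_j=e_j\wp+e_j^2-\tfrac16g_2,\qquad S_j=t_0t_j+t_kt_l.
\]
Since the $e_j$ are distinct, the only linear relation among the classes of the~$v_j$ is $v_1+v_2+v_3=0$. From $\wp''=6\wp^2-\frac12g_2$ and $(\wp-e_j)(\wp_j-e_j)=3e_j^2-\frac14g_2$, together with $\wp_j\sim\wp$, one gets $\wp^2\sim\frac1{12}g_2$ and $\wp\wp_j\sim\frac1{12}g_2+2v_j$. Hence
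\begin{equation}\label{eq:square}
V_\theta\sim\Bigl(\sum t_i\Bigr)\wp,\qquad
V_\theta^2\sim\tfrac1{12}g_2\Bigl(\sum t_i\Bigr)^2+4\sum_{j=1}^3S_jv_j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:heun}]
(1) By Proposition~\ref{prop:differential}, $\phi$ takes $D$ to~$\tilde D$, so we may assume $\phi=x$, $\tilde\Lambda=\Lambda$ and $z_0=0$. The first relation in (\ref{eq:kdv}) shows that $\tilde E=E$.

The vectors $\alpha\in\{\pm1\}^4$, with $\pm2$ times the standard basis vectors, form a root system of type~$D_4$. Let $W$ be its Weyl group. Its reflections are the sign changes of the~$\theta_i$ and the maps $\theta\mapsto\theta-\frac12(\alpha\cdot\theta)\alpha$. We first show that $\tilde\theta\in W\theta$.

The classes of $V_\theta$, $V_\theta^2$ and $2V_\theta^3+V_\theta'^2$ are combinations of $1$ and~$\wp$, with coefficients polynomial in~$\theta$. These polynomials are $W$-invariant. For sign changes this is clear. For the other reflections it holds on the Zariski dense set $\frac12\alpha\cdot\theta\in\ZZ_{>0}$, by (\ref{eq:darboux}) and Lemma~\ref{lem:kdv}. By (\ref{eq:kdv}) and~(\ref{eq:square}), the polynomials
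\begin{gather*}
I_2=\sum\theta_i^2,\qquad I_4=S_1-S_2=(\theta_0^2-\theta_3^2)(\theta_1^2-\theta_2^2),\\
\hat I_4=S_1-S_3=(\theta_0^2-\theta_2^2)(\theta_1^2-\theta_3^2)
\end{gather*}
are therefore invariant, and agree at $\theta$ and~$\tilde\theta$.

The invariants of~$W$ separate its orbits, and have generators of degrees $2,4,4,6$ \cite[Ch.~3]{Hum90}. As $I_2^2,I_4,\hat I_4$ are linearly independent, we may take $I_2,I_4,\hat I_4$ as the first three. An invariant of degree six will serve as the fourth if its leading form is nonzero at a common zero of these three.

Take the common zero $(\theta_i^2)=(-3,1,1,1)$. There the part of degree six of the class of $2V_\theta^3+V_\theta'^2$ is the class of~$2U^3$, where
\[
U=-3\wp+\wp_1+\wp_2+\wp_3=4\wp(2z)-4\wp(z).
\]
Its Laurent expansions are
\begin{align*}
U(z)&=-3z^{-2}+\tfrac35g_2z^2+\tfrac{15}7g_3z^4+\cdots,\\
U(\omega_j+z)&=z^{-2}-4e_j+(\tfrac95g_2-12e_j^2)z^2+\cdots.
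\end{align*}
Comparing principal parts, and constant terms at $z=0$, gives
\[
U^3=-\tfrac9{40}\wp''''+\tfrac{81}5g_2\wp
+\sum_{j=1}^3\Bigl[\tfrac1{120}\wp_j''''-2e_j\wp_j''+(12e_j^2+\tfrac{27}5g_2)\wp_j\Bigr]+\tfrac{288}5g_3.
\]
So $U^3\sim\frac{96}5(2g_2\wp+3g_3)$, which is nonzero for every lattice. One coefficient of the third class in (\ref{eq:kdv}) is thus a fourth generator, and $\tilde\theta\in W\theta$.

Next, the even and odd parts of~$G$ under $z\mapsto-z$ each map solutions to solutions. One is nonzero, and is bijective because $\Gamma$ is irreducible. Written in terms of~$x$, it is an operator over $\CC(x)$ multiplied by $1$ or~$\wp'$. So it multiplies the eigenvalues $ie^{\pm\pi i\theta_j}$ by the same sign at all four points. After sign changes in~$\tilde\theta$, the four numbers $\tilde\theta_j-\theta_j$ are therefore integers of equal parity. That is, $\tilde\theta-\theta$ lies in the root lattice.

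The $w\in W$ for which $w\theta-\theta$ lies in the root lattice form a group, generated by the reflections in the roots $\alpha$ with $\frac12\alpha\cdot\theta\in\ZZ$ \cite[Thm.~3.4]{Hum08}. This integrality is unaffected by translating $\theta$ by the root lattice. So $\theta$ is taken to~$\tilde\theta$ by a sequence of sign changes and Darboux transformations~(\ref{eq:darboux}). Their composition differs from~$G$ by a transformation of (\ref{eq:elliptic}) to itself, and Lemma~\ref{lem:unique} finishes the proof.

\smallskip
(2) We may assume some $\theta_i\notin\frac12+\ZZ$, and after a M\"obius transformation, that $i=0$. The monodromy of (\ref{eq:elliptic}) around $z=0$ is then not scalar. If $2\theta_0\notin\ZZ$, its eigenvalues differ. If $\theta_0\in\ZZ$ there is a logarithmic solution, because the obstruction in the Frobenius recurrence is a nonzero polynomial in~$E$ over~$\Bbbk$, of degree $|\theta_0|$.

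Continuing $G$ around $z=0$ multiplies it by a constant, by Lemma~\ref{lem:unique}. So the transformed equation is also singular at $z=0$, and $z_0\in\frac12\tilde\Lambda$. After a M\"obius transformation $z_0=0$, and by Lemma~\ref{lem:kdv}, $G$ is single-valued in~$z$.

Write the eigenvalues of the monodromy around any point~$z$ as $-e^{\pm2\pi i\vartheta(z)}$, with $\vartheta(z)$ defined modulo $\ZZ$ and sign. Then $\vartheta=\theta_i$ on $\omega_i+\Lambda$, and $\vartheta=\frac12$ off $\frac12\Lambda$. The function $\vartheta$ is the same for both equations. So it is $(\Lambda+\tilde\Lambda)$-periodic, and equals $\frac12$ off $\frac12\Lambda_0$. As $\vartheta(0)\ne\frac12$, we have $\Lambda+\tilde\Lambda\subset\frac12\Lambda_0$.

Since $\phi$ is not M\"obius, $\tilde\Lambda\ne\Lambda$. If $\tilde\Lambda\not\subset\Lambda$, some $\omega_j\neq0$ is a period of~$\vartheta$, and the $\theta_i$ pair off. If $\Lambda\not\subset\tilde\Lambda$, then $\frac12\Lambda_0/\Lambda$ is a proper subgroup of $\frac12\Lambda/\Lambda$, so two of the $\theta_i$ lie in $\frac12+\ZZ$.

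\smallskip
(3) Now $\vartheta$ takes at least two values other than~$\frac12$. So $\frac12\Lambda_0$ contains at least two cosets of $\Lambda+\tilde\Lambda$, and $[\Lambda+\tilde\Lambda:\Lambda_0]=2$. One lattice thus has index~$2$ in the other. By Lemma~\ref{lem:kdv}, $\tilde E$ is free, so after inverting the transformation if necessary, $\tilde\Lambda\subset\Lambda$.

Number the half-periods so that $\frac12\tilde\Lambda=\Lambda\cup(\omega_1+\Lambda)$. Then $\theta=(\mu,\nu,\theta_2,\theta_3)$, where $\mu,\nu$ are algebraically independent and $t_2,t_3$ are nonnegative integers. The $\tilde\theta_i$ at $0,2\omega_2,\omega_1,\omega_1+2\omega_2$ are $\mu+r,\mu+\hat r,\nu+s,\nu+\hat s$, for some integers $r,\hat r,s,\hat s$.

Averaging over $\Lambda/\tilde\Lambda$ preserves~$\sim$. Average $V\sim\tilde V$, and compare the coefficients of~$\wp$ as polynomials in $\mu,\nu$. This gives
\[
\hat r=-r,\qquad\hat s=-s,\qquad t_2+t_3=r^2+s^2.
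\]
Put $X=\wp-e_1$ and $M=\sqrt{(\wp-e_2)(\wp-e_3)}=z^{-2}+\cdots$. The function $M$ is $\tilde\Lambda$-elliptic, and changes sign under translation by~$2\omega_2$. With $h=M(\omega_1)\neq0$,
\[
M^2=X^2+3e_1X+h^2,\qquad M_1:=M(z+\omega_1)=hM/X.
\]
Hence $M^2\sim M_1^2\sim v_1=e_1X+\frac23h^2$ and $MM_1\sim h(2X+3e_1)$. Comparing principal parts,
\begin{equation}\label{eq:Vtilde}
\tilde V=(t_0+r^2)\wp+(t_1+s^2)\wp_1+2\mu rM+2\nu sM_1.
\end{equation}
There is no additive constant, because $V\sim\tilde V$.

Now average $V^2\sim\tilde V^2$. Using (\ref{eq:square}) and $v_2-v_3=(e_2-e_3)X$, one obtains
\[
Kv_1+\tfrac13Jh(2X+3e_1)\sim\tfrac12(\mu^2-\nu^2)(t_2-t_3)(e_2-e_3)X,
\]
where
\[
J=6\mu\nu rs,\qquad K=\tfrac32(\mu^2+\nu^2)(r^2+s^2)+r^2s^2-t_2t_3-\tfrac12(r^2+s^2).
\]
The coefficients of $1$ and~$X$ give
\begin{equation}\label{eq:two}
3Je_1=-2hK,\qquad Ke_1+\tfrac23Jh=\tfrac12(\mu^2-\nu^2)(t_2-t_3)(e_2-e_3).
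\end{equation}

If $rs=0$ then $K=0$, so $r=s=0$ and $t_2=t_3=0$. Then $\tilde V=V$, and $G$ is constant by Lemma~\ref{lem:unique}. This is the classical quadratic transformation.

If $rs\ne0$, the first equation gives
\[
(e_2-e_3)^2=9e_1^2-4h^2=4h^2(K^2-J^2)/J^2,
\]
so $K^2\neq J^2$. The left side of the second equation is $2h(J^2-K^2)/(3J)$. Squaring, and cancelling $K^2-J^2$, gives
\[
4(K^2-J^2)=9(\mu^2-\nu^2)^2(t_2-t_3)^2.
\]
This is an identity in $\mu,\nu$. The coefficient of $\mu^4$ gives $t_2t_3=0$. That of $\mu^2\nu^2$ then gives $r^2=s^2$, and the constant term gives $r^2=1$.

Translating $z$ by $2\omega_2$ changes the signs of $r$ and~$s$, and replacing $\omega_1$ by $\omega_1+2\omega_2$ changes that of~$s$. Renumbering if necessary, we may take $r=s=1$, $t_2=2$ and $t_3=0$. Then (\ref{eq:two}) yields
\[
e_2-e_1=h\nu/\mu,\qquad e_3-e_1=h\mu/\nu.
\]
With~(\ref{eq:Vtilde}), this shows that $\mu,\nu$ determine both lattices and both potentials, up to a rescaling of~$z$. Given~$E$, they determine $G$ up to a constant, by Lemma~\ref{lem:unique}. So up to M\"obius--index transformations there is at most one transformation with these exponents and a given free accessory parameter. Proposition~\ref{prop:new} supplies one.
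\end{proof}

\subsection*{Some notes on earlier work}

The reflection group~$W$ is abstractly isomorphic to Maier's~$\mathcal D_4$, but acts differently on~$\theta$. Its role as a hidden symmetry of the Heun operator is known; see Ruijsenaars~\cite{Ruijsenaars}. The three expressions in (\ref{eq:kdv}) are the first Korteweg--de Vries densities, whose integrals are classically known to be preserved by Darboux transformations. What the converse requires is that every algebraic transformation preserves them, and that they separate the orbits of~$W$ for every lattice.

We have not found Proposition~\ref{prop:new} in the literature. It combines a quadratic pull-back with a first-order factorization, but the intermediate equation has five singular points. For algebraically independent $\mu,\nu$, equation (\ref{eq:new1}) admits no Darboux transformation~(\ref{eq:darboux}), and no classical quadratic transformation in either direction. So the transformation cannot be composed from those.

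The case $(m,n)=(3,3)$ of Theorem~\ref{thm:main} shows that the equation $H_3$ of~\cite{HOSY} has no invertible operator shifting its exponent differences, when its exponents are independent and its accessory parameter is free. It says nothing about the subfamily~$E_3$ studied there, whose accessory parameter is a polynomial in the exponents.

\subsection*{A final note}

The algebraic independence in Theorem~\ref{thm:heun}(3) cannot be dropped. Let $g_2=0$, so that $\wp$ solves $u''=6\wp u$. For $E\ne0$, the map $u\mapsto u'-(\wp'/\wp)u$ takes
\[
u''=(6\wp+E)u\qquad\text{to}\qquad\tilde u''=(2\tilde\wp+E)\tilde u,
\]
where $\tilde\wp=\wp-g_3/\wp^2$. Since $\tilde\wp'^2=4\tilde\wp^3+27g_3$, the second equation is again a Lam\'e equation. This is a transformation with free accessory parameter in which $\phi$ has degree three. We do not have a complete list of such sporadic transformations.

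\end{document}
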